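\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title[Smallest spherical 4-designs]{The smallest spherical $4$-designs on the two-dimensional sphere have twelve points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite collection of points of the unit sphere $S^2\subset \mathbb{R}^3$ is a spherical $t$-design if every polynomial of degree at most $t$ has the same average on these points as on the whole sphere. We prove that the minimum size of a spherical $4$-design on $S^2$ is $12$, as conjectured by Hardin and Sloane in 1992. This is the first value of $t$ for which the minimum is not given by the Delsarte--Goethals--Seidel bound. The main step is the exclusion of $11$ points. It is obtained by studying the linear relations among the conditions that the points impose on quadrics, together with a quartic identity for complex harmonic cubics.
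\end{abstract}

\maketitle

\section*{Introduction}

Fix integers $t\ge 1$ and $N\ge 1$, and let $\sigma$ be the rotation invariant probability measure on the unit sphere $S^2\subset\mathbb{R}^3$. A collection $X=(P_1,\dots,P_N)$ of points of $S^2$ is a \emph{spherical $t$-design} of size $N$ if
\begin{equation}\label{design}
\frac1N\sum_{i=1}^N f(P_i)=\int_{S^2}f\,d\sigma
\end{equation}
for every polynomial $f$ of degree at most $t$. We do not require the points to be distinct.

Condition (\ref{design}) can be read either as a quadrature formula with equal weights or as a decomposition of a fixed form into powers of normalized linear forms. For instance, if $y=(y_1,y_2,y_3)$, then $X$ is a $4$-design if and only if
\[
\frac1N\sum_{i=1}^N (y_0+P_i\cdot y)^4=y_0^4+2y_0^2\,(y\cdot y)+\frac15\,(y\cdot y)^2 .
\]

Spherical designs were introduced by P. Delsarte, J. M. Goethals and J. J. Seidel in \cite{dgs} (see \cite{bb} for a survey), and they exist for every $t$ (\cite{sz}). The basic extremal problem about them is the following.

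\begin{question}\label{Q}
What is the minimum size $N(t)$ of a spherical $t$-design on $S^2$?
\end{question}

It is proved in \cite{dgs} that
\begin{equation}\label{fisher}
N(2e)\ge (e+1)^2,\qquad N(2e+1)\ge (e+1)(e+2).
\end{equation}
These bounds have the right order of growth (\cite{brv}), although the leading constant can be improved (\cite{y}). For small $t$ the situation is as follows:
\begin{itemize}
\item $N(1)=2$, $N(2)=4$, $N(3)=6$ and $N(5)=12$. Here (\ref{fisher}) is attained by two antipodal points and by the regular tetrahedron, octahedron and icosahedron (\cite{dgs}).
\item For every other $t$ the inequality (\ref{fisher}) is strict (\cite{dgs}, \cite{bd}).
\item In particular $10\le N(4)\le 12$, because a $5$-design is also a $4$-design.
\end{itemize}

Thus $t=4$ is the first case of Question \ref{Q} that is not answered by (\ref{fisher}). After an extensive numerical search, R. H. Hardin and N. J. A. Sloane conjectured that a $4$-design of size $N$ on $S^2$ exists if and only if $N=12$, $N=14$ or $N\ge 16$ (\cite{hs1}, see also \cite{hs2}). In particular they predicted that $N(4)=12$. We prove this prediction.

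\begin{theorem}\label{main}
The minimum size of a spherical $4$-design on $S^2$ is $12$.
\end{theorem}

The case $N\le 9$ goes back to \cite{dgs}. The case $N=10$ follows from the same kind of rationality argument that is used in \cite{dgs} and \cite{bd}, since the inner products $P_i\cdot P_j$ are forced to lie in an explicit finite set. We include both cases for completeness and we claim no novelty for them. Our contribution is the case $N=11$, which to our knowledge was open. In that case the same reasoning only confines the inner products to an interval. Moreover the method of \cite{bdn}, which excludes several designs of odd size, concerns odd values of $t$.

The paper is organized as follows. The points of a $4$-design impose exactly $9$ conditions on the polynomials of degree at most $2$. In Section \ref{S1} we describe the space $Z$ of linear relations among these conditions. In Section \ref{S2} we prove a quartic identity for harmonic cubics in three variables. In Section \ref{S3} we assume $N=11$ and we multiply the elements of $Z$ by linear forms. The identity forces all these products to be restrictions of harmonic quadrics, and we show that this is impossible. Section \ref{S4} contains the proof of Theorem \ref{main}. No step relies on a computer.

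Two of our tools are standard. The space $Z$ is the Naimark complement of the tight frame attached to the design (see for instance \cite{cf}). The study of a cubature formula through the operators of multiplication by the coordinates appears in \cite{pu} and \cite{dst}.

We point out that we determine the minimum size only. We do not decide whether $4$-designs of size $13$ or $15$ exist, and we do not classify those of size $12$.

\section{Preliminaries}\label{S1}

In this section $X=(P_1,\dots,P_N)$ is a spherical $4$-design on $S^2$ of arbitrary size.

\begin{notation}\label{not1}
Let $F:=\mathbb{C}^N$ be the algebra of complex functions on $\{1,\dots,N\}$, with pointwise product and conjugation. For $f,g\in F$ set
\[
\E(f):=\frac1N\sum_{i=1}^Nf(i),\qquad \langle f,g\rangle:=\E(f\bar g),\qquad \|f\|^2:=\langle f,f\rangle .
\]
Let $x_1,x_2,x_3\in F$ be the coordinate functions, so that $P_i=(x_1(i),x_2(i),x_3(i))$ and $x_1^2+x_2^2+x_3^2=1$. Indices referring to coordinates always range over $\{1,2,3\}$. Set
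\[
q_{ac}:=\sqrt{\tfrac{15}{2}}\,\Bigl(x_ax_c-\tfrac13\delta_{ac}\Bigr)\in F.
\]
Let $H_0$, $H_1$ and $H_2$ be the complex subspaces of $F$ spanned by the constant $1$, by the $x_a$ and by the $q_{ac}$ respectively. Let $Z$ be the orthogonal complement of $H_0+H_1+H_2$. We denote by $\pi_0,\pi_1,\pi_2,\pi_Z$ the orthogonal projections onto these four subspaces.
\end{notation}

All four subspaces are stable under conjugation. An element $z\in F$ belongs to $Z$ if and only if $\sum_i z(i)f(P_i)=0$ for every polynomial $f$ of degree at most $2$.

By (\ref{design}) we have $\E(x_a)=\E(x_ax_cx_k)=0$ and
\begin{equation}\label{moments}
\E(x_ax_c)=\frac{\delta_{ac}}3,\qquad
\E(x_ax_cx_kx_l)=\frac{\delta_{ac}\delta_{kl}+\delta_{ak}\delta_{cl}+\delta_{al}\delta_{ck}}{15}.
\end{equation}

\begin{lemma}\label{dec}
The sum $F=H_0\oplus H_1\oplus H_2\oplus Z$ is orthogonal, and its summands have dimensions $1$, $3$, $5$ and $N-9$. Moreover:

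\quad (a) If $M,M'$ are complex symmetric $3\times3$ matrices with trace zero, then
\[
\E\Bigl(\sum_{a,c}M_{ac}q_{ac}\cdot\sum_{k,l}M'_{kl}q_{kl}\Bigr)=\tr(MM').
\]

\quad (b) For every $f\in F$ we have
\begin{align*}
\pi_1f&=3\sum_a\E(fx_a)x_a, & \|\pi_1f\|^2&=3\sum_a|\E(fx_a)|^2,\\
\pi_2f&=\sum_{a,c}\E(fq_{ac})q_{ac}, & \|\pi_2f\|^2&=\sum_{a,c}|\E(fq_{ac})|^2.
\end{align*}
\end{lemma}

\begin{proof}
The values of the moments show that $H_0$, $H_1$ and $H_2$ are pairwise orthogonal, that the functions $\sqrt3\,x_a$ form an orthonormal basis of $H_1$, and that
\begin{equation}\label{qq}
\E(q_{ac}q_{kl})=\tfrac12(\delta_{ak}\delta_{cl}+\delta_{al}\delta_{ck})-\tfrac13\delta_{ac}\delta_{kl}.
\end{equation}
This gives (a) and the formulas for $\pi_1$.

Since $q_{ac}=q_{ca}$ and $\sum_aq_{aa}=0$, the map $M\mapsto\sum M_{ac}q_{ac}$ sends the $5$-dimensional space of symmetric matrices with trace zero onto $H_2$. It is injective by (a). Hence $\dim H_2=5$ and $\dim Z=N-9$.

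The operator $f\mapsto\sum\E(fq_{ac})q_{ac}$ vanishes on $H_2^\perp$, and it fixes every $q_{kl}$ by (\ref{qq}). Hence it is $\pi_2$. The last formula follows from $\|\pi_2f\|^2=\langle\pi_2f,f\rangle$.
\end{proof}

\begin{lemma}\label{kernel}
Let $z_1,\dots,z_{N-9}$ be an orthonormal basis of $Z$ consisting of real functions. For all $i,j\in\{1,\dots,N\}$ we have
\begin{equation}\label{ker}
\frac3{10}\Bigl((5P_i\cdot P_j+1)^2-6\Bigr)+\sum_{r=1}^{N-9}z_r(i)z_r(j)=N\delta_{ij}.
\end{equation}
In particular $z_1^2+\cdots+z_{N-9}^2$ is the constant function $N-9$.
\end{lemma}

\begin{proof}
Let $f\in F$ take the value $N$ at $j$ and vanish elsewhere, so that $\E(fg)=g(j)$ for all $g\in F$. Set $s:=P_i\cdot P_j$. By Lemma \ref{dec}, the values of $\pi_0f$, $\pi_1f$, $\pi_2f$ and $\pi_Zf$ at $i$ are
\[
1,\qquad 3s,\qquad \tfrac{15}2\bigl(s^2-\tfrac13\bigr),\qquad \sum_rz_r(i)z_r(j).
\]
Their sum is $f(i)=N\delta_{ij}$, and the first three add up to $\frac3{10}((5s+1)^2-6)$. For $i=j$ the latter number is $9$.
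\end{proof}

\section{A lemma on harmonic cubics}\label{S2}

This section does not involve designs.

\begin{notation}\label{not2}
Let $b=(b_{akl})$ be a complex $3\times3\times3$ tensor which is symmetric in its three indices and satisfies $\sum_kb_{akk}=0$ for all $a$. Equivalently, $b$ is the tensor of a harmonic ternary cubic. Define two $3\times3$ matrices $A$ and $S$ by
\[
A_{ac}:=\sum_{k,l}b_{akl}\bar b_{ckl},\qquad S_{ac}:=\sum_{k,l}b_{akl}b_{ckl}.
\]
The matrix $A$ is Hermitian and $S$ is symmetric. For any matrix $M$ we write $\|M\|^2:=\sum_{a,c}|M_{ac}|^2$.
\end{notation}

\begin{lemma}\label{quartic}
With Notation \ref{not2} we have
\begin{equation}\label{id}
5\|S\|^2=|\tr S|^2-(\tr A)^2+\|A\|^2+4\sum_{a,c}A_{ac}^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $M$ is a $3\times3$ matrix with trace zero, the Cayley--Hamilton theorem gives $M^3=\frac12\tr(M^2)M+\det(M)I$. Hence $\tr(M^4)=\frac12(\tr M^2)^2$. Apply this to $M=t_1M_1+\cdots+t_4M_4$, where the $M_r$ are symmetric with trace zero, and compare the coefficients of $t_1t_2t_3t_4$. The trace of a product of symmetric matrices does not change if the factors are permuted cyclically or reversed. Thus we get
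\begin{multline}\label{polar}
2\bigl[\tr(M_1M_2M_3M_4)+\tr(M_1M_2M_4M_3)+\tr(M_1M_3M_2M_4)\bigr]\\
=\tr(M_1M_2)\tr(M_3M_4)+\tr(M_1M_3)\tr(M_2M_4)\\
+\tr(M_1M_4)\tr(M_2M_3).
\end{multline}

Let $B_a$ be the matrix $(b_{akl})_{k,l}$. It is symmetric with trace zero. By definition $\tr(B_a\bar B_c)=A_{ac}$ and $\tr(B_aB_c)=S_{ac}$. The symmetry of $b$ gives
\[
\sum_aB_a^2=S,\qquad \sum_aB_a\bar B_a=A,\qquad \sum_a\bar B_aB_a=A^{T}.
\]
Consider also the two numbers
\begin{align*}
\sum_{a,c}\tr(B_a\bar B_cB_a\bar B_c)&=\sum b_{akl}\,\bar b_{clm}\,b_{amn}\,\bar b_{cnk},\\
\sum_{a,c}\tr(B_aB_c\bar B_a\bar B_c)&=\sum b_{akl}\,b_{clm}\,\bar b_{amn}\,\bar b_{cnk},
\end{align*}
where on the right we sum over all six indices. Each of them is a complete contraction of two copies of $b$ and two copies of $\bar b$ in which any two factors share exactly one index. Since $b$ is symmetric, the two numbers are equal. Call $\kappa$ their common value.

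First take $(M_1,M_2,M_3,M_4)=(B_a,B_a,\bar B_c,\bar B_c)$ in (\ref{polar}) and sum over $a$ and $c$. We obtain
\begin{equation}\label{first}
4\|S\|^2+2\kappa=|\tr S|^2+2\sum_{a,c}A_{ac}^2 .
\end{equation}
Now take $(M_1,M_2,M_3,M_4)=(B_a,\bar B_a,B_c,\bar B_c)$ and sum over $a$ and $c$. Since $\tr(A^2)=\|A\|^2$ and $\tr(AA^T)=\sum A_{ac}^2$, we obtain
\begin{equation}\label{second}
2\|A\|^2+2\sum_{a,c}A_{ac}^2+2\kappa=(\tr A)^2+\|S\|^2+\|A\|^2 .
\end{equation}
Subtracting (\ref{second}) from (\ref{first}) eliminates $\kappa$ and gives (\ref{id}).
\end{proof}

\section{The case of eleven points}\label{S3}

In this section we assume that $X$ is a spherical $4$-design on $S^2$ of size $N=11$, and we keep Notation \ref{not1}. We prove two propositions whose conclusions are incompatible.

\begin{notation}\label{not3}
By Lemma \ref{dec} we have $\dim Z=2$. Fix a real orthonormal basis $z_1,z_2$ of $Z$ and set
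\[
z:=\frac{z_1+\sqrt{-1}\,z_2}{\sqrt2}.
\]
Then $z,\bar z$ is an orthonormal basis of $Z$, and
\begin{equation}\label{unit}
\E(z^2)=0,\qquad z\bar z=1 .
\end{equation}
The second equality is an equality of functions, and it follows from Lemma \ref{kernel}.
\end{notation}

\begin{proposition}\label{p1}
We have $zH_1\subseteq H_2$.
\end{proposition}

\begin{proof}
Set
\[
w_a:=\E(z^2x_a),\qquad u:=\sum_a|w_a|^2,\qquad v:=\Bigl|\sum_aw_a^2\Bigr|^2 .
\]

\quad (a) In this step we decompose $zx_a$. Set
\[
b_{akl}:=\sqrt{\tfrac{15}2}\,\E(zx_ax_kx_l).
\]
Since $z\in Z$, we have $\E(zx_a)=\E(zx_ax_c)=0$. Hence $\pi_0(zx_a)=\pi_1(zx_a)=0$ and $\E(zx_aq_{kl})=b_{akl}$. The tensor $b$ is symmetric, and $\sum_kb_{akk}=\sqrt{15/2}\,\E(zx_a)=0$. Thus $b$ is as in Notation \ref{not2}.

By (\ref{unit}) we have $\langle zx_a,z\rangle=\E(x_a)=0$, while $\langle zx_a,\bar z\rangle=w_a$. Therefore Lemma \ref{dec} gives
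\begin{equation}\label{zx}
zx_a=\sum_{k,l}b_{akl}\,q_{kl}+w_a\bar z .
\end{equation}
It remains to prove that $u=0$.

\quad (b) Here we compute the matrices $A$ and $S$ of $b$. Multiply (\ref{zx}) by the conjugate of the same equation for the index $c$, and take averages. Since $z\bar z=1$, part (a) of Lemma \ref{dec} gives
\begin{equation}\label{A}
A_{ac}=\tfrac13\delta_{ac}-w_a\bar w_c .
\end{equation}
If we do the same without conjugating, and we use $\E(\bar z^2)=0$, we get
\begin{equation}\label{S}
S_{ac}=\E(z^2x_ax_c).
\end{equation}
In particular $\tr S=\E(z^2)=0$. From (\ref{A}) we get
\[
\tr A=1-u,\qquad \|A\|^2=\tfrac13-\tfrac23u+u^2,\qquad \sum_{a,c}A_{ac}^2=\tfrac13-\tfrac23u+v .
\]
Hence Lemma \ref{quartic} gives $5\|S\|^2=\frac23-\frac43u+4v$, that is,
\begin{equation}\label{normS}
\tfrac{15}2\|S\|^2=1-2u+6v .
\end{equation}

\quad (c) Finally we decompose $z^2$. By (\ref{unit}) and (\ref{S}) we have $\|z^2\|=1$ and $\E(z^2q_{ac})=\sqrt{15/2}\,S_{ac}$. Part (b) of Lemma \ref{dec} and (\ref{normS}) give
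\[
1=\|z^2\|^2\ge\|\pi_1(z^2)\|^2+\|\pi_2(z^2)\|^2=3u+\tfrac{15}2\|S\|^2=1+u+6v .
\]
Since $u\ge0$ and $v\ge0$, we conclude that $u=0$.
\end{proof}

\begin{proposition}\label{p2}
We have $zH_1\nsubseteq H_2$.
\end{proposition}

\begin{proof}
Assume $zH_1\subseteq H_2$. Since $H_2$ is stable under conjugation, we have a real linear map
\[
H_1\longrightarrow H_2\cap\mathbb{R}^N,\qquad \ell\longmapsto\operatorname{Im}(z\ell).
\]
Its source has real dimension $6$ and its target has real dimension $5$. Hence there is $\ell\in H_1$ with $\|\ell\|=1$ such that $g:=z\ell$ is a real element of $H_2$. By (\ref{unit}) we have $\|g\|=1$. Since $\sum_ax_a^2=1$, we get
\begin{equation}\label{total}
\sum_a\|x_ag\|^2=1 .
\end{equation}
We compute the contributions of $H_1$ and of $Z$ to this sum.

Since $g\in H_2$, we have $\E(g)=0$, and so $\E(gx_ax_c)=\sqrt{2/15}\,\E(gq_{ac})$. Part (b) of Lemma \ref{dec} gives
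\[
\sum_a\|\pi_1(x_ag)\|^2=3\sum_{a,c}|\E(gx_ax_c)|^2=\frac25\,\|\pi_2g\|^2=\frac25 .
\]

Since $g\bar z=\ell$, we have $\langle x_ag,z\rangle=\E(\ell x_a)$. Since $x_ag$ is real, $\langle x_ag,\bar z\rangle$ is the conjugate of this number. Using Lemma \ref{dec} again, we get
\[
\sum_a\|\pi_Z(x_ag)\|^2=2\sum_a|\E(\ell x_a)|^2=\frac23\,\|\pi_1\ell\|^2=\frac23 .
\]

The subspaces $H_1$ and $Z$ are orthogonal. Hence (\ref{total}) gives $1\ge\frac25+\frac23=\frac{16}{15}$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{S4}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=(P_1,\dots,P_N)$ be a spherical $4$-design on $S^2$. Lemma \ref{dec} gives $N\ge9$. For $2\le j\le N$ set $s_j:=5P_1\cdot P_j+1$. Since $P_1+\cdots+P_N=0$, we have
\begin{equation}\label{sum}
s_2+\cdots+s_N=N-6 .
\end{equation}
We exclude the sizes $9$, $10$ and $11$ in (I), (II) and (III), and we recall an example of size $12$ in (IV).

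\textbf{\quad (I) Assume $\mathbf{N=9}$.} By (\ref{ker}) we have $s_j=\pm\sqrt6$ for all $j\ge2$. Then (\ref{sum}) says that $3$ is an integer multiple of $\sqrt6$, a contradiction.

\textbf{\quad (II) Assume $\mathbf{N=10}$.} By Lemma \ref{kernel} the space $Z$ is spanned by a function with values $\pm1$, and $s_j^2=6\pm\frac{10}3$ for all $j\ge2$. Hence each $s_j$ is one of the numbers $\pm\frac23\sqrt6$ and $\pm\frac23\sqrt{21}$. By (\ref{sum}) their sum is $4$. This is impossible, because $1$, $\sqrt6$ and $\sqrt{21}$ are linearly independent over $\mathbb{Q}$.

\textbf{\quad (III) Assume $\mathbf{N=11}$.} Propositions \ref{p1} and \ref{p2} contradict each other.

\textbf{\quad (IV) A design of size $\mathbf{12}$.} Take $\alpha,\beta>0$ with $\alpha^2=(5-\sqrt5)/10$ and $\beta^2=(5+\sqrt5)/10$, so that $\alpha^2+\beta^2=1$ and $\alpha^2\beta^2=1/5$. The points
\[
(0,\pm\alpha,\pm\beta),\qquad(\pm\alpha,\pm\beta,0),\qquad(\pm\beta,0,\pm\alpha)
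\]
are the $12$ vertices of a regular icosahedron inscribed in $S^2$. Every monomial with an odd exponent has average zero on them. For $a\ne c$ the averages of $x_a^2$, $x_a^4$ and $x_a^2x_c^2$ are
\[
\frac{\alpha^2+\beta^2}3=\frac13,\qquad\frac{\alpha^4+\beta^4}3=\frac15,\qquad\frac{\alpha^2\beta^2}3=\frac1{15}.
\]
These are the moments (\ref{moments}) of $\sigma$. Hence the $12$ points form a $4$-design, and $N(4)=12$.
\end{proof}

\end{document}
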